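\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

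\title{Binary quadratic forms over finitely generated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the two classical decision problems for binary quadratic forms, representation and equivalence, over integral domains finitely generated over $\Z$. Representation is undecidable: there is a finitely generated subring of $\Q(t)$ in which no algorithm recognizes the sums of two squares. It is decidable if the domain is normal, has dimension at most one, or has positive characteristic. Equivalence is decidable over every finitely generated domain, and so is conjugacy in $\GL_2$ and $\SL_2$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Gauss showed how to decide whether an integral binary quadratic form represents a given integer, and whether two such forms are equivalent. Both questions make sense over any finitely generated domain.

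For binary forms of higher degree, representation is understood in this generality. B\'erczes--Evertse--Gy\H{o}ry \cite{BEG} solve $F(x,y)=d$ effectively over every finitely generated domain of characteristic zero, whenever $d\neq 0$ and $F$ has degree at least $3$ and nonzero discriminant. Their theorem bounds all solutions, so it cannot extend to degree $2$, where there may be infinitely many. Algorithms for quadratic forms are known over rings such as $\Z$ and $\F_q[t]$ (see Appendix \ref{sec:earlier}). This paper treats the general case, where the two problems have different answers.
\[
\begin{array}{c|c|c}
 & \text{normal, or }\dim\leq 1\text{, or characteristic }p & \text{all finitely generated domains}\\ \hline\hline
\text{representation} & \text{decidable} & \text{undecidable}\\
\text{equivalence} & \text{decidable} & \text{decidable}
\end{array}
\]

\subsection{Setup}

Rings are commutative with $1$, and \emph{finitely generated} means finitely generated as a $\Z$-algebra. Rings and modules are given to an algorithm by finite presentations. In all our positive results the ring is part of the input.

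Write $Q=[a,b,c]$ for the form $ax^2+bxy+cy^2$ over a ring $R$, and put $\disc Q=b^2-4ac$. We say $Q$ \emph{represents} $d$ if $Q(x,y)=d$ for some $x,y\in R$. Forms $Q,Q'$ are \emph{similar} if $Q'=\lambda\,(Q\circ P)$ with $\lambda\in R^\times$ and $P\in\GL_2(R)$. They are \emph{isometric} if we can take $\lambda=1$, and \emph{properly equivalent} if we can take $\lambda=\det P=1$. Forms may be imprimitive or degenerate, and $R$ may have characteristic $2$.

\subsection{Representation}

Our main result concerns one fixed ring and one fixed form.

\begin{thm}\label{thm:undec}
There is a finitely generated subring $R\subset\Q(t)$ such that no algorithm decides, given $d\in R$, whether $x^2+y^2=d$ has a solution with $x,y\in R$.
\end{thm}

So Hilbert's tenth problem over $R$ is undecidable for a single equation of degree two in two unknowns. Neither number can be lowered, since linear equations and equations in one unknown are decidable over any finitely generated domain.

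The ring $R$ is not normal, has Krull dimension $2$, and has characteristic $0$. None of these features can be avoided.

\begin{thm}\label{thm:rep}
There is an algorithm that decides whether a binary quadratic form over a finitely generated domain $R$ represents a given element, provided that one of the following holds:
\begin{enumerate}
\item[(a)] $\dim R\leq 1$;
\item[(b)] $R$ is normal;
\item[(c)] $R$ has positive characteristic.
\end{enumerate}
\end{thm}

\subsection{Equivalence}

For the second problem no hypothesis on the domain is needed.

\begin{thm}\label{thm:equiv}
There are algorithms that, given a finitely generated domain and two binary quadratic forms over it, decide whether the forms are similar, whether they are isometric, and whether they are properly equivalent.
\end{thm}

Over $\Z$, Gauss reduced representation to equivalence. By Theorems \ref{thm:undec} and \ref{thm:equiv}, no effective reduction exists in general.

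\subsection{Applications to ideals and matrices}

We deduce Theorem \ref{thm:equiv} from the following statement, in which the ring need not be a domain.

\begin{thm}\label{thm:cyclic}
There is an algorithm that decides whether a finitely generated module over a finitely generated ring is cyclic, and if so finds a generator. In particular, one can decide whether an ideal is principal.
\end{thm}

A square matrix over a domain is \emph{nonderogatory} if its minimal and characteristic polynomials over the fraction field agree.

\begin{cor}\label{cor:conj}
Given a finitely generated domain $R$ and $A,B\in\M_n(R)$ with $A$ nonderogatory, one can decide whether $A$ and $B$ are conjugate under $\GL_n(R)$, and whether they are conjugate under $\SL_n(R)$. In particular, $\GL_2(R)$ and $\SL_2(R)$ have solvable conjugacy problem.
\end{cor}

Grunewald--Iyudu \cite{GI} solved the conjugacy problem for $2\times 2$ matrices over $\F_q[t]$. Corollary \ref{cor:conj} includes, for instance, $\Z[t_1,\dots,t_m]$ and $\F_q[t_1,\dots,t_m]$ for all $m$.

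\subsection{Contribution}

The first contribution is the undecidability theorem. Solutions of $x^2+y^2=d$ over the normalization of $R$ are indexed by the exponents of finitely many units, and we build a singular point at which membership in $R$ imposes prescribed quadratic equations on those exponents. The idea of reading integers off the Taylor coefficients of powers of a unit is not ours. Denef \cite{Denef} uses it to first order for Pell equations, and Dong \cite{Dong} uses it to second order for systems of linear equations with monomial constraints. What is new is that a whole Diophantine system can be stored in the ring, leaving a single conic as the equation.

The second contribution is the matching set of algorithms. They rest on the correspondence between binary forms and modules over quadratic algebras due to Kneser \cite{Kneser} and Wood \cite{Wood}. We use it as formulated by Voight--Wu \cite{VW}, which requires neither primitivity nor division by $2$. On the module side, equivalence asks whether a module is free, while representation asks whether an orbit of units meets a submodule. This difference accounts for the table above.

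We make no claim about running times, and we do not treat derogatory matrices of size $3$ or more.

\subsection{Contents}

Section \ref{sec:background} collects the algorithms we take from the literature and the passage from forms to matrices. Section \ref{sec:undec} proves Theorem \ref{thm:undec} and can be read on its own. Section \ref{sec:cyclic} proves Theorem \ref{thm:cyclic}, which is applied to equivalence and conjugacy in section \ref{sec:equiv}. Section \ref{sec:rep} proves Theorem \ref{thm:rep}. Appendix \ref{sec:earlier} surveys earlier work.

\section{Background}\label{sec:background}

In this section, we fix the computational tools and the dictionary used later.

\subsection{Effective commutative algebra}

The following operations on finitely generated rings and modules are effective, and we use them without comment.
\begin{itemize}
\item Solving linear systems; computing kernels, intersections, annihilators and modules of homomorphisms; and presenting finitely generated subrings. These are done with Gr\"obner bases over $\Z$ \cite{AL}.
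\item Computing radicals and primary decompositions \cite{GTZ}.
\item Factoring polynomials over a finitely generated field \cite[Chapter 19]{FJ}.
\item Normalizing a domain $R$ \cite{TdJ}. Choose $f\neq0$ with $R[1/f]$ smooth over $\Z$ or $\F_p$, and replace $R$ by $\End_R(\sqrt{fR})$ until it no longer changes.
\end{itemize}

We also need a result of Noskov \cite{Noskov}; see also \cite{BCR}.

\begin{thm}[Noskov]\label{thm:noskov}
Given a finitely generated ring $S$ and $u_1,\dots,u_k\in S^\times$, one can compute a basis of the lattice $\{e\in\Z^k : \prod_j u_j^{e_j}=1\}$.
\end{thm}

Hence membership in finitely generated subgroups of $S^\times$ is decidable, and their intersections and preimages can be computed. The same holds for finitely generated subgroups of a finitely generated $S$-module $M$: apply the theorem to the units $1+v$ of the ring $S\oplus M$ with $M^2=0$.

\begin{lem}\label{lem:orbit}
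Given a finitely generated $S$-module $M$, elements $v,v'\in M$, and generators of a subgroup $U\leq S^\times$, one can decide whether $v'\in Uv$.
\end{lem}

\begin{proof}
If $v'\notin Sv$, the answer is no. Otherwise write $v'=\sigma v$. Then $v'\in Uv$ if and only if $\sigma$ is a unit of $S/\Ann(v)$ lying in the image of $U$.
\end{proof}

\subsection{Forms and matrices}

For $A\in\M_2(R)$ and a column vector $v\in R^2$, let $E_A(v)=\det(Av\mid v)$. This is the canonical exterior form of \cite[section 4]{VW}, written in coordinates. The map $A\mapsto E_A$ is $R$-linear, and its kernel consists of the scalar matrices. For $Q=[a,b,c]$ we have
\[
Q=E_{A_Q},\qquad\text{where } A_Q=\begin{pmatrix} b & c\\ -a & 0\end{pmatrix}.
\]
The characteristic polynomial of $A_Q$ has discriminant $\disc Q$. If $\gamma$ commutes with $A_Q$, then
\begin{equation}\label{eqn:norm}
Q(\gamma v)=\det(\gamma)\,Q(v).
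\end{equation}

\begin{lem}\label{lem:dict}
Let $Q=[a,b,c]$ and $Q'=[a',b',c']$, and let $P\in\GL_2(R)$ have determinant $u$. Then $Q'=Q\circ P$ if and only if $A_{Q'}=P^{-1}(uA_Q+r)P$ for some $r\in R$. In that case
\begin{equation}\label{eqn:ur}
\disc Q'=u^2\disc Q\qquad\text{and}\qquad r^2+ubr+u^2ac=a'c'.
\end{equation}
\end{lem}

\begin{proof}
We have $E_{P^{-1}AP}(v)=u^{-1}E_A(Pv)$, so $P^{-1}(uA_Q)P$ has exterior form $Q\circ P$. This gives the first claim. Comparing characteristic polynomials gives \eqref{eqn:ur}.
\end{proof}

\section{Sums of two squares}\label{sec:undec}

In this section, we prove Theorem \ref{thm:undec}. For $f\in\Q(t)$ regular at an integer $h$, let $f_{[h]}$ be the coefficient of $(t-h)^2$ in its Taylor expansion at $h$. A bar denotes complex conjugation of coefficients in $\Q(i)(t)$.

\subsection{Quadratic systems}

The mechanism is visible in a small case.

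\begin{exm}
Fix $c\in\Z$. Let $V$ be the group of $f\in\Z[t,1/(1+t^2)]$ with $f_{[0]}=-2cf(0)$, and let $R=\Z+t^3V$. For $e\in\Z$,
\[
\Bigl(\frac{1+it}{1-it}\Bigr)^e=X+iY\equiv(1-2e^2t^2)+2iet\pmod{t^3}.
\]
Then $(t^3X)^2+(t^3Y)^2=t^6$. We always have $t^3Y\in R$, and $t^3X\in R$ if and only if $e^2=c$.
\end{exm}

We will glue several such points together, one for each square in the following normal form. Fix a recursively enumerable set $W\subset\Z_{\geq0}$ that is not recursive.

\begin{lem}\label{lem:system}
There are integral linear forms $L_1,\dots,L_s$ in $m$ variables and rational numbers $\lambda_{kh},\mu_k,\nu_k$ such that $c\in\Z_{\geq 0}$ lies in $W$ if and only if the finite system
\begin{equation}\label{eqn:system}
\sum_{h=1}^s\lambda_{kh}L_h(e)^2=\mu_k+\nu_kc\qquad\text{for all }k
\end{equation}
has a solution $e\in\Z^m$.
\end{lem}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, $W$ is Diophantine. Introducing unknowns for intermediate products, we obtain a system of equations of degree at most $2$ in integer unknowns $e_1,\dots,e_{m-1}$, in which $c$ occurs only in the equation $e_1=c$. Add an unknown $e_m$ and the equation $e_m^2=1$, and multiply every linear term by $e_m$. The new system is invariant under $e\mapsto-e$, so it is solvable exactly when the old one is. Each equation now has the shape $q_k(e)=\mu_k+\nu_kc$ with $q_k$ a quadratic form. Finally, $q_k$ is a rational combination of the squares $e_j^2$ and $(e_j+e_{j'})^2$.
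\end{proof}

\subsection{Construction of the ring}

Put $L_0=0$, write $L_h(e)=\sum_jl_{hj}e_j$, and let
\[
\delta=\prod_{h=0}^s(t-h)^3.
\]

\begin{lem}\label{lem:polys}
There are $\pi_1,\dots,\pi_m\in\Q(i)[t]$ and $w\in\Q[t]$, all irreducible over $\Q(i)$, such that
\begin{align*}
\pi_j&\equiv\exp\bigl(i\,l_{hj}(t-h)\bigr)\pmod{(t-h)^3}\qquad(0\leq h\leq s),\\
w&\equiv1+t^2\pmod{t^3},\qquad w\equiv1\pmod{(t-h)^3}\qquad(1\leq h\leq s).
\end{align*}
\end{lem}

\begin{proof}
By the Chinese remainder theorem, each list of congruences has a polynomial solution $g$, with rational coefficients in the case of $w$. Since $g(h)=1$ for all $h$, the polynomials $g$ and $\delta$ are coprime, so $g+z\delta$ is irreducible in $\Q(i)[t,z]$. By Hilbert's irreducibility theorem \cite[Chapters 12--13]{FJ}, it stays irreducible over $\Q(i)$ for some value $z\in\Q$.
\end{proof}

For $e\in\Z^m$, let $\eps_e=\prod_j(\pi_j/\overline{\pi}_j)^{e_j}$, so that $\eps_e\overline{\eps}_e=1$. On the functions in $\Q(t)$ regular at $0,\dots,s$, define $\Q$-linear functionals
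\[
\Phi_k(f)=\mu_kf(0)+\nu_kf_{[0]}+\frac12\sum_{h=1}^s\lambda_{kh}f_{[h]}.
\]

\begin{lem}\label{lem:jets}
Write $w^c\eps_e=X+iY$ with $X,Y\in\Q(t)$. Then $\Phi_k(Y)=0$ for all $k$. Moreover, $\Phi_k(X)=0$ for all $k$ if and only if $e$ solves \eqref{eqn:system}.
\end{lem}

\begin{proof}
Modulo $(t-h)^3$ we have
\[
\eps_e\equiv\exp\bigl(2iL_h(e)(t-h)\bigr)\equiv1+2iL_h(e)(t-h)-2L_h(e)^2(t-h)^2.
\]
Hence $X\equiv1+ct^2$ and $Y\equiv0$ modulo $t^3$, while $X_{[h]}=-2L_h(e)^2$ and $Y_{[h]}=0$ for $h\geq1$. So $\Phi_k(Y)=0$ and $\Phi_k(X)=\mu_k+\nu_kc-\sum_h\lambda_{kh}L_h(e)^2$.
\end{proof}

Choose $n\geq1$ such that $Z=\Z[1/n]$ contains the real and imaginary parts of all coefficients of $w$ and the $\pi_j$. Let $N=\prod_j\pi_j\overline{\pi}_j\in Z[t]$, and define
\[
R'=Z[t,1/N],\qquad V=\{f\in R':\Phi_k(f)=0\text{ for all }k\},\qquad R=Z+\delta V.
\]
By Lemma \ref{lem:polys} we have $N\equiv1\pmod\delta$, so the $\Phi_k$ are defined on $R'$.

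\begin{lem}
$R$ is a finitely generated ring containing $\delta^2R'$, and its normalization is $R'$.
\end{lem}

\begin{proof}
The value $\Phi_k(f)$ depends only on $f$ modulo $\delta$, so $V$ is a $Z$-submodule of $R'$ containing $\delta R'$. Therefore $(\delta V)(\delta V)\subseteq\delta^2R'\subseteq\delta V$, and $R$ is a ring.

Since $\delta$ is monic, it divides $N-1$ in $Z[t]$. So $R'/\delta^2R'=Z[t]/(\delta^2)$ is a finite $Z$-module, and $R'$ is a finite $R$-module. By the Artin--Tate lemma, $R$ is finitely generated. Finally, $R'$ is normal and has the same fraction field as $R$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
For $c\geq0$, let $d_c=\delta^2w^{2c}\in R$. The map $c\mapsto d_c$ is computable. It suffices to show that $d_c$ is a sum of two squares in $R$ if and only if $c\in W$.

Suppose $c\in W$, and let $e$ solve \eqref{eqn:system}. The $\pi_j$ and $\overline{\pi}_j$ are units of $R'[i]$, so the functions $X,Y$ of Lemma \ref{lem:jets} lie in $R'$, and hence in $V$. Then $\delta X,\delta Y\in R$ and $(\delta X)^2+(\delta Y)^2=d_c$.

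Conversely, suppose $x^2+y^2=d_c$ with $x,y\in R$. Put $\eps=(x+iy)/(\delta w^c)$, so that $\eps\overline{\eps}=1$. For each monic irreducible $\rho\in\Q(i)[t]$, we then have $\ord_\rho\eps=-\ord_{\overline\rho}\eps$. Suppose this number is nonzero. Then $\rho\neq\overline\rho$, and one of $\rho,\overline\rho$ is a pole of $\eps$ and so divides $N\delta w$. Every monic irreducible factor of $\delta w$ is its own conjugate. Hence $\{\rho,\overline\rho\}=\{\pi_j,\overline\pi_j\}$, up to constant factors, for some $j$. It follows that
\[
\eps=(\gamma_1+i\gamma_2)\,\eps_e
\]
for some $e\in\Z^m$ and some $\gamma_1,\gamma_2\in\Q$, not both zero.

With $X,Y$ as in Lemma \ref{lem:jets}, this reads
\[
x/\delta=\gamma_1X-\gamma_2Y,\qquad y/\delta=\gamma_2X+\gamma_1Y.
\]
In particular $x(0)=y(0)=0$. Since $x,y\in Z+\delta V$, we conclude that $x/\delta$ and $y/\delta$ lie in $V$. Applying $\Phi_k$ gives $\gamma_1\Phi_k(X)=\gamma_2\Phi_k(X)=0$ for all $k$. Thus $e$ solves \eqref{eqn:system}, and $c\in W$.
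\end{proof}

\begin{remark}
The same argument with $Z=\Q$ proves undecidability over the coordinate ring of an affine rational curve over $\Q$. In both versions, every $d_c$ is a square in the normalization.
\end{remark}

\section{Cyclic modules}\label{sec:cyclic}

In this section, we prove Theorem \ref{thm:cyclic}. As a preliminary step we need generators for the unit group of a reduced finitely generated ring. For domains, finite generation of this group is due to Roquette \cite{Roq}.

\subsection{Divisors}

Let $k$ be the algebraic closure of $\Q$ or of $\F_p$.

\begin{lem}\label{lem:div}
Let $T$ be a smooth connected projective variety over $k$, and let $T^\circ$ be the complement of prime divisors $D_1,\dots,D_r$. One can compute $m\geq1$ and units $g_1,\dots,g_s$ on $T^\circ$ such that the $m$th power of every unit on $T^\circ$ lies in $k^\times\langle g_1,\dots,g_s\rangle$.
\end{lem}

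\begin{proof}
For $e\in\Z^r$ put $D_e=\sum_je_jD_j$. Let $\Lambda$ be the saturated lattice of those $e$ for which $D_e$ is torsion in $\Pic T$. Enumerating the units on $T^\circ$ and taking their divisors gives an increasing sequence of sublattices of $\Lambda$, eventually of finite index.

It suffices to produce a sequence of upper bounds for the rank of $\Lambda$ that is eventually sharp. Indeed, we then stop once the units $g_1,\dots,g_s$ found so far span a lattice $\Lambda_0$ whose rank equals the current bound. The saturation of $\Lambda_0$ is $\Lambda$, and we take $m=[\Lambda:\Lambda_0]$.

First let $T$ be a curve. In characteristic $p$, the lattice $\Lambda$ is cut out by $\deg D_e=0$. In characteristic $0$, its real span is the radical of the N\'eron--Tate pairing on the combinations of degree zero. This pairing can be computed to any precision \cite{BHM}. Each minor of its Gram matrix that is shown to be nonzero gives an upper bound for the rank of $\Lambda$, and a largest nonzero minor gives a sharp one.

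Now let $T$ be arbitrary. Consider the maps $f\colon C\to T$ from smooth connected projective curves whose image meets $T^\circ$. By the case of curves, we can compute the saturated lattice $\Lambda_f\supseteq\Lambda$ of those $e$ for which $f^*D_e$ is torsion. We claim that $\bigcap_f\Lambda_f=\Lambda$.

Let $e$ lie in the intersection. By the moving lemma, every $1$-cycle on $T$ is rationally equivalent to a combination of curves meeting $T^\circ$, so $D_e$ is numerically trivial. Hence a multiple of $D_e$ lies in $\Pic^0T$ \cite[section 9.6]{Kleiman}. In characteristic $p$, this is a torsion group. In characteristic $0$, the Lefschetz hyperplane theorem shows that it injects into $\Pic^0C$ for a general complete intersection curve $C\subseteq T$. Either way $e\in\Lambda$, as claimed.

A descending chain of saturated lattices stabilizes. So enumerating the maps $f$ gives the required bounds.
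\end{proof}

\subsection{Units}

\begin{lem}\label{lem:normalunits}
Given a finitely generated normal domain $S$, one can compute generators of $S^\times$.
\end{lem}

\begin{proof}
Let $F$ be the fraction field of $S$, and let $k$ be the algebraic closure of its prime field. By the existence of alterations \cite[Theorem 4.1]{AJdJ}, there are a smooth connected projective variety $T$ over $k$ and an embedding $F\hookrightarrow k(T)$ with $k(T)$ algebraic over $F$. These conditions can be checked, so we find such data by search.

Let $T^\circ$ be the complement of the poles of a set of generators of $S$. Apply Lemma \ref{lem:div}, choose a point $z\in T^\circ(k)$, and scale the $g_j$ so that $g_j(z)=1$. Then every $u\in S^\times$ satisfies $u^m=u(z)^m\prod_jg_j^{e_j}$ for some integers $e_j$.

Evaluation at $z$ maps $S$ into a computable finite field, or into the ring of integers of a computable number field with finitely many primes inverted. Let $G_1$ be generated by the $g_j$ and the units of that ring. Then $u^m\in G_1$ for all $u\in S^\times$. The field $F'=F(G_1)$ has finite degree $d$ over $F$. Putting $G_2=\Nm_{F'|F}G_1$, we obtain
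\[
S^\times\subseteq G=\{g\in F^\times:g^{md}\in G_2\}.
\]
The group $G$ is generated by $G_2$ together with all $(md)$th roots in $F$ of a set of representatives for $G_2/G_2^{md}$. We find these roots by factoring polynomials over $F$.

Only finitely many height one primes of $S$ occur in the divisors of the generators of $G$. Since $S$ is normal, $S^\times$ is the common kernel on $G$ of the valuations at these primes.
\end{proof}

\begin{prop}\label{prop:units}
Given a finitely generated reduced ring $S$, one can compute generators of $S^\times$.
\end{prop}

\begin{proof}
We use induction on $\dim S$, starting from the zero ring. The normalization $\tS$ is a product of normal domains, so Lemma \ref{lem:normalunits} gives $\tS^\times$. Let $\mathfrak c$ be the conductor, and put $B=S/\mathfrak c\subseteq B'=\tS/\mathfrak c$. Since $\mathfrak c$ contains a nonzerodivisor, $\dim B<\dim S$.

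Let $J$ be the nilradical of $B'$. For $j\geq1$, let $U_j$ be the set of $u\in\tS^\times$ whose image in $B'$ lies in the subring $B+J^j$. As $B'$ is integral over this subring, $U_j$ is a group. When $J^j=0$ we have $U_j=S^\times$.

The group $U_1$ is the preimage of $(B_{\mathrm{red}})^\times$ under $\tS^\times\to(B'/J)^\times$. We compute it by induction and Theorem \ref{thm:noskov}.

Suppose that $U_j$ is known. Write the image of $u\in U_j$ as $\beta+\nu$ with $\beta\in B$ and $\nu\in J^j$. Then $\beta$ is a unit of $B'$, and hence of $B$. Since $J^{2j}\subseteq J^{j+1}$, the rule $u\mapsto\beta^{-1}\nu$ gives a well-defined homomorphism
\[
U_j\longrightarrow J^j/\bigl((B\cap J^j)+J^{j+1}\bigr),
\]
whose kernel is $U_{j+1}$. The target is a finitely generated $B$-module, so Theorem \ref{thm:noskov} computes this kernel.
\end{proof}

\subsection{Invertible modules}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
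Let $M$ be a finitely generated $S$-module. Replacing $S$ by $S/\Ann M$, we must decide whether $M\simeq S$. We test with Fitting ideals whether $M$ is invertible, and answer no if it is not. By Nakayama's lemma we may then suppose that $S$ is reduced. Treating connected components separately, we may also suppose that $\operatorname{Spec}S$ is connected.

Form the finitely generated graded ring
\[
B=\bigoplus_{j\in\Z}M^{\otimes j}=\Sym(M\oplus M^\vee)/\langle\, v\cdot\varphi-\varphi(v): v\in M,\ \varphi\in M^\vee\rangle.
\]
Locally on $S$ it is a Laurent polynomial ring, so it is reduced. A unit of $B$ is homogeneous over each irreducible component of $S$. Its degrees agree on components that meet, so it is homogeneous in $B$. Thus degree defines a homomorphism $B^\times\to\Z$.

The units of degree $1$ are exactly the generators of $M$. By Proposition \ref{prop:units} we can decide whether there is one, and find it if so.
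\end{proof}

\section{Equivalence}\label{sec:equiv}

In this section, we treat matrices first and then return to forms.

\subsection{Conjugacy}

As is done over number rings \cite{BHJ}, we work with the module of intertwining matrices.

\begin{prop}\label{prop:conj}
Let $R$ be a finitely generated domain and let $A,B\in\M_n(R)$ with $A$ nonderogatory. One can decide whether $P^{-1}AP=B$ for some $P\in\GL_n(R)$. Given $u\in R^\times$, one can also decide whether such a $P$ exists with $\det P=u$.
\end{prop}

\begin{proof}
Let $F$ be the fraction field of $R$. The centralizer $S$ of $A$ in $\M_n(R)$ lies in $F[A]$, so it is a commutative ring, finite over $R$. The set $H=\{X\in\M_n(R):AX=XB\}$ is a finitely generated $S$-module.

If $H$ contains an invertible matrix $P$, then $H=SP$, and the invertible elements of $H$ are exactly its generators $S^\times P$. So we apply Theorem \ref{thm:cyclic} to $H$. The matrices are conjugate if and only if it returns a generator $P_0$ with $\det P_0\in R^\times$.

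In that case the possible determinants form the coset $\det(S^\times)\det P_0$. Unipotent elements of $S$ have determinant $1$, so the determinant on $S^\times$ factors through its quotient $(S_{\mathrm{red}})^\times$. Proposition \ref{prop:units} and Theorem \ref{thm:noskov} now decide whether $u$ lies in this coset.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Apply Proposition \ref{prop:conj}. For the last assertion, a derogatory $2\times2$ matrix is scalar, and so is conjugate only to itself.
\end{proof}

\subsection{Forms}\label{sec:forms}

Let $R$ be a finitely generated domain with fraction field $F$. A nonzero form $Q=[a,b,c]$ with $\disc Q=0$ is of one of two kinds:
\begin{enumerate}
\item[(i)] $Q=\kappa\ell^2$, with $\kappa\in F^\times$ and $\ell$ a linear form over $F$;
\item[(ii)] $F$ has characteristic $2$ and $Q=a(x+\theta y)^2$, where $\theta=\sqrt{c/a}\notin F$.
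\end{enumerate}
In case (ii) the map $Q\colon F^2\to F$ is injective, and we find preimages by taking square roots in $F(\theta)$.

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Multiplying $P$ by a unit multiplies $Q\circ P$ by its square. So to test similarity, it suffices to let $\lambda$ run over representatives of the finite group $R^\times/R^{\times2}$ and to test whether $\lambda Q$ and $Q'$ are isometric. We may also suppose $Q\neq0$, so that $A_Q$ is nonderogatory.

Fix $u\in R^\times$. By \eqref{eqn:ur}, there are at most two possibilities for $r$ in Lemma \ref{lem:dict}. So Proposition \ref{prop:conj} decides whether $Q'=Q\circ P$ for some $P$ of determinant $u$. Taking $u=1$ decides proper equivalence. If $\disc Q\neq0$, then \eqref{eqn:ur} leaves at most two values of $u$, and this decides isometry.

It remains to decide isometry when $\disc Q=0$. In case (ii), the columns of $P$ must be the preimages of $a'$ and $c'$ under $Q$, so there is at most one matrix to test.

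In case (i), we have $Q'=Q\circ P$ if and only if $\ell\circ P$ is one of the at most two linear forms $\ell'$ with $\kappa\ell'^2=Q'$. For each $\ell'$, solve the linear system $\ell\circ P=\ell'$ in $\M_2(R)$. If it has a solution $P_0$, then the solutions are the matrices $P_0+Y$ with $\ell\circ Y=0$. Such a $Y$ is singular, so
\[
\det(P_0+Y)=\det P_0+\Tr(\adj(P_0)Y).
\]
The determinants of the solutions therefore form a coset $\det P_0+\mathfrak a$ of a computable ideal. Lemma \ref{lem:orbit}, applied to $R^\times$ acting on $R/\mathfrak a$, decides whether this coset contains a unit.
\end{proof}

\section{Representation}\label{sec:rep}

In this section, we prove Theorem \ref{thm:rep}. Let $R$ be a finitely generated domain with fraction field $F$, and let $d\in R$. We may suppose that $Q$ and $d$ are nonzero. If $\disc Q=0$, then by section \ref{sec:forms} the equation $Q(v)=d$ either reduces to at most two linear equations or has at most one solution over $F$. So from now on $\disc Q\neq0$.

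\subsection{Orbits of units}

The algebra $K=F[A_Q]$ is \'etale of degree $2$ over $F$; in this section a bar denotes its standard involution. Let $\tS$ be the integral closure of $R$ in $K$, and let $U=\{\eps\in\tS:\eps\overline\eps=1\}$.

The space $F^2$ is free of rank one over $K$. Choose a generator $v_0$, scaled so that
\[
M=\{\alpha\in K:\alpha v_0\in R^2\}
\]
is contained in $\tS$. Since $v_0$ and $A_Qv_0$ are independent, $Q(v_0)\neq0$. Put $d'=d/Q(v_0)$. By \eqref{eqn:norm}, $Q$ represents $d$ if and only if $\alpha\overline\alpha=d'$ for some $\alpha\in M$.

\begin{lem}\label{lem:cosets}
One can compute generators of $U$, and finitely many elements $\alpha_0\in\tS$ whose orbits $\alpha_0U$ make up $\{\alpha\in\tS:\alpha\overline\alpha=d'\}$.
\end{lem}

\begin{proof}
Proposition \ref{prop:units} and Theorem \ref{thm:noskov} give $U$. We may suppose $d'\in\tS$, as otherwise the set is empty. Its elements are the units $\alpha$ of $\tS[1/d']$ with $\alpha\overline\alpha=d'$ and $0\leq\ord_{\mathfrak q}\alpha\leq\ord_{\mathfrak q}d'$ at each height one prime $\mathfrak q\ni d'$ of $\tS$. There are finitely many choices for these valuations. For each choice, the conditions are linear equations in the finitely generated abelian group $\tS[1/d']^\times$, and the solutions, if any, form one orbit of $U$.
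\end{proof}

It remains to decide, for a given $\alpha_0\in\tS$, whether $\alpha_0U$ meets $M$.

\subsection{The three cases}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
For (a), choose a nonzero $s\in R$ with $s\tS\subseteq M$. The ring $\tS/s\tS$ is finitely generated of dimension at most $0$, hence finite. We list the image of $\alpha_0U$ in it.

For (b), the trace form on $K$ is nondegenerate. So there are $\beta_1,\beta_2\in K$ such that, for $\eps\in U$, the two coordinates of $\alpha_0\eps v_0$ are
\[
\Tr(\beta_j\eps)=\beta_j\eps+\overline\beta_j\eps^{-1}\qquad(j=1,2).
\]
Since $R$ is normal, $R=F\cap\tS$. Hence $\alpha_0\eps\in M$ if and only if $\beta_j\eps^2+\overline\beta_j\in\tS$ for both $j$. Choose a nonzero $s\in R$ with $s\beta_1,s\beta_2\in\tS$. The condition becomes
\[
\eps^2\,(s\beta_1,s\beta_2)=-(s\overline\beta_1,s\overline\beta_2)\qquad\text{in }(\tS/s\tS)^2.
\]
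Lemma \ref{lem:orbit}, applied to the group of squares in $U$, decides this.

For (c), we use a theorem of Adamczewski--Bell \cite{AB}: if a power series in $n$ variables over a field of characteristic $p$ is algebraic, then the set of exponents at which its coefficients vanish is $p$-automatic, and an automaton for this set can be computed.

Let $C=\tS/M$. From a primary decomposition of $0$ in $C$, we obtain finitely many primes $\frakp\subset R$ and an integer $j$ such that
\[
C\longrightarrow\bigoplus_\frakp C_\frakp/\frakp^jC_\frakp
\]
is injective. Lifting a transcendence basis of the residue field at $\frakp$ gives a rational function field $k_\frakp\subseteq R_\frakp/\frakp^jR_\frakp$ over $\F_p$. The algebra $\tS_\frakp/\frakp^j\tS_\frakp$ has finite dimension over $k_\frakp$. So membership in $M$ is defined by the vanishing of finitely many functionals $\phi$, each $k_\frakp$-linear on one of these algebras.

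Let $\eps_1,\dots,\eps_n$ generate $U$ as a monoid. For each $\phi$, the series
\[
\sum_{e\in\Z_{\geq0}^n}\phi(\alpha_0\eps_1^{e_1}\cdots\eps_n^{e_n})\,z_1^{e_1}\cdots z_n^{e_n}=\phi\Bigl(\alpha_0\prod_{h=1}^n(1-\eps_hz_h)^{-1}\Bigr)
\]
is a computable rational function over $k_\frakp$, by Cramer's rule. The set of $e$ with $\alpha_0\eps_1^{e_1}\cdots\eps_n^{e_n}\in M$ is therefore a finite intersection of $p$-automatic sets with known automata. Emptiness of such a set is decidable.
\end{proof}

\appendix

\section{Earlier work}\label{sec:earlier}

Here we place the results above among the algorithms and undecidability theorems that precede them.

In 1972, Siegel \cite{Siegel} showed that solvability of a single quadratic equation over $\Z$ is decidable in any number of unknowns. Theorem \ref{thm:undec} shows that this does not extend to finitely generated domains, even with two unknowns.

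Around 1980, Sarkisyan and Grunewald solved the conjugacy problem for integer matrices, and Grunewald--Segal \cite{GS} solved orbit problems for arithmetic groups in general. Practical algorithms were later given by Eick--Hofmann--O'Brien \cite{EHO} over $\Z$ and by Bley--Hofmann--Johnston \cite{BHJ} over number rings. These works allow arbitrary matrices, but the base ring has dimension one.

In 2005, Kl\"uners--Pauli \cite{KP} computed Picard groups of orders in global fields by working modulo the conductor. The descent in Proposition \ref{prop:units} follows the same plan, although our quotient rings are infinite. Chen--Vemulapalli--Zhang \cite{CVZ} later computed unit groups of certain affine curves from relations among boundary divisors, as we do in Lemma \ref{lem:div}.

In 2008, Grunewald--Iyudu \cite{GI} solved the conjugacy problem for $2\times2$ matrices over $\F_q[t]$. They reduce it to an equation $ax^2+bxy+cy^2=d$, which they then solve. Theorem \ref{thm:rep} and Corollary \ref{cor:conj} extend these two results.

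In 2014, B\'erczes--Evertse--Gy\H{o}ry \cite{BEG} solved Thue equations over all finitely generated domains of characteristic zero. By Theorem \ref{thm:undec}, their hypothesis that the degree is at least $3$ cannot be removed, even if one asks only whether a solution exists.

More recently, Koymans--Pagano \cite{KoP} completed the proof that Hilbert's tenth problem is undecidable over every infinite finitely generated ring. Their theorem applies to all such rings and allows arbitrary equations. Ours applies to a ring built for the purpose and uses only the equation $x^2+y^2=d$.

\end{document}
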